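\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Sob}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ba}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\mBR}{m^{\mathrm{BR}}}
\newcommand{\mBRs}{m^{\mathrm{BR}_*}}
\newcommand{\mBMS}{m^{\mathrm{BMS}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
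\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The exact rate of mixing]{The exact rate of mixing on geometrically finite hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M=\Gamma\ba\bH^{d+1}$, $d\ge2$, be geometrically finite with critical exponent $\delta>d/2$. Edwards and Oh proved that its geodesic flow mixes at every rate below $\min\{\delta-s_1,1\}$, where $\delta-s_1$ is the Lax--Phillips gap. We determine the exact rate, and we expand correlations down to the tempered error, using Sobolev norms whose order is optimal up to the endpoint. In infinite volume the rate depends only on the Laplacians on functions and on coclosed $1$-forms, because of a universal inequality $\delta-s_1\le2$. The rate always equals the Lax--Phillips gap when $d\le4$. For $d\ge5$ we construct convex cocompact manifolds for which it is strictly smaller.
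\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $d\ge2$ and $G=\SO^\circ(d+1,1)$. Let $\Gamma<G$ be a torsion-free, geometrically finite discrete subgroup with critical exponent $\delta>d/2$, and put $\M=\Gamma\ba\bH^{d+1}$. By the work of Patterson, Sullivan, and Lax and Phillips \cite{LP}, the part of the spectrum of the nonnegative Laplacian $\Delta$ below $d^2/4$ consists of finitely many eigenvalues, and the lowest one, $\lambda_0=\delta(d-\delta)$, is simple. Write the next one as $\lambda_1=s_1(d-s_1)$ with $s_1>d/2$. If there is no other, set $s_1=d/2$ and $\lambda_1=d^2/4$.

Edwards and Oh \cite[Theorem 1.1]{EO} proved that the geodesic flow $\mathcal G^t$ on $\T^1(\M)$ is locally mixing for the Liouville measure $dx$, with error $O_\eps(e^{-(\min\{\delta-s_1,1\}-\eps)t})$, for test functions of some Sobolev order $m>d(d+1)/2$. It is natural to ask whether the cap $1$ can be removed, so that the rate is the spectral gap $\delta-s_1$. We find the exact rate and show that in general the answer is no.

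For $\ell\ge0$, let $\cT_\ell$ be the space of square-integrable symmetric $\ell$-tensors on $\M$ that are trace-free and divergence-free, and let
\[
\Delta_\ell=\nabla^*\nabla-\ell\quad\text{on }\cT_\ell .
\]
Thus $\Delta_0=\Delta$, and $\Delta_1-(d-1)$ is the Hodge Laplacian on coclosed $1$-forms. For $\ell\ge1$ define $\sigma_\ell\ge d/2$ by $\sigma_\ell(d-\sigma_\ell)=\min\{d^2/4,\inf\spec\Delta_\ell\}$. One has $\sigma_\ell\le\min\{\delta,d-1\}$ (Proposition \ref{spec}). Set
\[
s_*=\max\{s_1,\ \sigma_1-1,\ \sigma_2-2,\ \dots\},\qquad \eta=\delta-s_* .
\]
We write $\Sob^m$ for the $L^2$-Sobolev norm of real order $m$ along the fibres of $\T^1(\M)\to\M$, and also for the corresponding space. For integer $m$ this is the norm of \cite{EO}. Put $\theta_\beta(t)=1$ for $\beta<d/2$, and $\theta_{d/2}(t)=1+t$.

\begin{thm}\label{main}
Let $m>d-s_*$. For all $\psi_1,\psi_2\in\Sob^m$ and $t\ge0$,
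\begin{multline*}
e^{(d-\delta)t}\int_{\T^1(\M)}\psi_1(\mathcal G^tx)\psi_2(x)\,dx
=\frac{\mBR(\psi_1)\,\mBRs(\psi_2)}{\mBMS(\T^1(\M))}\\
+O\big(\theta_{d-s_*}(t)\,e^{-\eta t}\,\Sob^m(\psi_1)\Sob^m(\psi_2)\big),
\end{multline*}
with an implied constant depending on $\Gamma$ and $m$. The estimate fails if $\eta$ is replaced by a larger number, whatever $m$ is, and it fails if $m<d-s_*$. When $\M$ has infinite volume,
\[
\eta=\min\{\delta-s_1,\ 1+\delta-\sigma_1\}.
\]
\end{thm}

Here $\mBMS$, $\mBR$ and $\mBRs$ are the Bowen--Margulis--Sullivan and Burger--Roblin measures, normalized as in \cite{EO}. The proof shows that the last two extend continuously from $C_c^\infty$ to $\Sob^m$ for every $m>d-\delta$.

\begin{cor}\label{cor}
One always has $\eta\ge\min\{\delta-s_1,1\}$. If $d\le4$, then $\eta=\delta-s_1$. If $\Gamma$ is Zariski dense and $\delta-s_1>1$, then $\eta>1$.
\end{cor}

\begin{Rmk}
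\begin{enumerate}
\item Theorem \ref{main} replaces the exponent of \cite{EO} by the true one and removes the loss of $\eps$. It also lowers the Sobolev order from $O(d^2)$ to any $m>d/2$, or less. We do not decide the endpoint $m=d-s_*$.
\item For lattices, the rate $\min\{d-s_1,2\}$ is obtained in \cite[Section 6]{EO}. For Zariski dense $\Gamma$, Kelmer, Khalil and Sarkar \cite{KKS} proved a strong spectral gap $\kappa_\Gamma\in(0,\delta-s_1]$, and deduced mixing of the frame flow at every rate below $\min\{\kappa_\Gamma,1\}$. Their gap is what gives the last assertion of Corollary \ref{cor}.
\item If $\delta\le d/2$, correlations are not $O(e^{(\delta-d)t}\Sob^m(\psi_1)\Sob^m(\psi_2))$ for any $m$; see \eqref{lower}. So the hypothesis on $\delta$ is necessary for a statement of this form. Exponential mixing for the BMS measure, without an explicit rate, is known for all $\delta$ \cite{LiP}.
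\end{enumerate}
\end{Rmk}

Theorem \ref{main} is the first step of a longer expansion. Let $\cR$ be the set of all numbers
\[
\gamma=d-s+\ell+2j<d/2,
\]
where $\ell,j\ge0$ are integers, $s>d/2$, and $s(d-s)$ is an eigenvalue of $\Delta_\ell$. For $s=d$, which occurs only for the constant functions in finite volume, we allow only $j=0$.

\begin{thm}\label{expansion}
The set $\cR$ is finite. For each $\gamma\in\cR$ there is a nonzero sesquilinear form $\Phi_\gamma$ of finite rank, bounded on $\Sob^m$ for every $m>\gamma$, such that for $0<\beta\le d/2$, $m>\beta$ and $t\ge0$,
\[
\langle\psi_1\circ\mathcal G^t,\psi_2\rangle=\sum_{\gamma\in\cR,\ \gamma<\beta}e^{-\gamma t}\Phi_\gamma(\psi_1,\psi_2)+O\big(\theta_\beta(t)e^{-\beta t}\Sob^m(\psi_1)\Sob^m(\psi_2)\big).
\]
\end{thm}

For compact $\M$ the exponents in $\cR$ are not new. Dyatlov, Faure and Guillarmou \cite{DFG} identified the Ruelle resonances, outside an exceptional set, in terms of the operators $\Delta_\ell$. Hadfield \cite{Ha} extended this correspondence to convex cocompact manifolds. Theorem \ref{expansion} allows cusps and functions of noncompact support, and it has no exceptional parameters.

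In infinite volume the base eigenfunction contributes the exponent $d-\delta+2$ as well as $d-\delta$. The next theorem, an inequality of Payne--P\'olya--Weinberger type, shows that this never lowers the rate.

\begin{thm}\label{ppw}
If $\M$ has infinite volume, then $\delta-s_1\le2$. The inequality is strict if $\Gamma$ is Zariski dense and $\delta>d/2+2$.
\end{thm}

The $1$-forms, on the other hand, cannot be ignored.

\begin{thm}\label{example}
For every $d\ge5$ and $c>1$ there is a torsion-free, Zariski dense, convex cocompact subgroup $\Gamma<G$ of infinite covolume with $\delta>d/2$ and
\[
1<\eta<\min\{\delta-s_1,c\}.
\]
\end{thm}

So for these groups the rate of \cite{EO} is not the true one, and yet the cap $1$ cannot be replaced by any larger constant. The construction starts from a closed hyperbolic $d$-manifold with first nonzero eigenvalue at least $d-2$. For $d\ge6$ we take it from a theorem of Bergeron and Clozel \cite{BC}, which rests on Arthur's endoscopic classification. The case $d=5$, and all the other results above, do not depend on that classification.

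Our method is to write the generator of the flow as a direct integral of explicit Jacobi matrices. The block attached to $\Delta_\ell$ turns out to be the one attached to scalar functions on $\bH^{d+2\ell+1}$. Its matrix coefficients are convolutions on the real line, and a Hardy inequality bounds them uniformly in $\ell$. The splitting $X=X_++X_-$ that we use goes back to Guillemin and Kazhdan \cite{GK}. Explicit models of a different kind were given for surfaces by Faure \cite{Fa}.

\medskip
\noindent{\bf Organization.} Section \ref{s2} fixes notation and lists the results we quote. Section \ref{s3} reduces the flow to Jacobi matrices, and Section \ref{s4} estimates their matrix coefficients. Theorem \ref{ppw} is proved in Section \ref{s5}, Theorems \ref{main} and \ref{expansion} in Section \ref{s6}, and Theorem \ref{example} in Section \ref{s7}.

\section{Preliminaries}\label{s2}
\subsection{Vertical harmonics}
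Let $K=\SO(d+1)$ and $M=\SO(d)$, so that $\cH=L^2(\T^1(\M))$ is the space of $M$-invariant vectors in $L^2(\Gamma\ba G)$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition. Choose an orthonormal basis $X,P_1,\dots,P_d$ of $\mathfrak p$ with $\psi\circ\mathcal G^t=e^{tX}\psi$. Put $K_j=[X,P_j]$; then $[X,K_j]=P_j$. On $\cH$ the vertical and horizontal Laplacians are
\[
\Delta_V=-\sum_jK_j^2,\qquad \Delta_H=-X^2-\sum_jP_j^2 .
\]
The difference $\cL=\Delta_H-\Delta_V$ is the restriction of minus the Casimir operator. It is self-adjoint and commutes with $X$ and $\Delta_V$.

We have $\cH=\bigoplus_{p\ge0}\Omega_p$, where $\Delta_V=\kappa_p:=p(p+d-1)$ on $\Omega_p$. For $\psi=\sum\psi_p$ we set
\[
\Sob^m(\psi)^2=\sum_p(1+p)^{2m}\|\psi_p\|^2 .
\]
The map $h\mapsto h(v,\dots,v)$ identifies square-integrable trace-free symmetric $p$-tensors with $\Omega_p$, and $\nabla^*\nabla$ with $\Delta_H$. Moreover $X=X_++X_-$, where $X_\pm$ maps $\Omega_p$ to $\Omega_{p\pm1}$, $X_+^*=-X_-$, and $X_-$ is a nonzero multiple of the divergence \cite{GK}. Hence
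\begin{equation}\label{Dl}
\cT_\ell=\Omega_\ell\cap\ker X_-,\qquad \Delta_\ell=\cL+\ell(\ell+d-2)\ \text{ on }\cT_\ell .
\end{equation}

\subsection{Quoted results}
Let $\upsilon_j$ be the representation of $M$ on harmonic polynomials of degree $j$ (for $d=2$, an irreducible component of it).

\begin{itemize}
\item[(A)] (Hirai's classification \cite{Hi}.) An irreducible unitary representation of $G$ with a nonzero $M$-fixed vector is one of the following.
\begin{itemize}
\item[(a)] A unitary principal series induced from $\upsilon_j$, with parameter $s\in d/2+i\RR$.
\item[(b)] The Langlands quotient $\cU(\upsilon_j,s)$, with $d/2<s\le d$ if $j=0$, and $d/2<s\le d-1$ if $j\ge1$. These are the complementary series and their ends, and they are not tempered.
\end{itemize}
In both cases $\cL$ acts on $M$-fixed vectors by $s(d-s)-j(j+d-2)$. The spaces $\Omega_p$ of the representation have dimension at most one, and the first nonzero one is $\Omega_j$.
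\item[(B)] If $\cU(\upsilon_j,s)$ is weakly contained in $L^2(\Gamma\ba G)$, then $s\le\delta$. See \cite[Proposition 3.23]{MO}. The reason, which covers the ends too, is that $\cU(\upsilon_j,s)$ has $K$-finite coefficients of exact order $e^{(s-d)t}$, while those of $L^2(\Gamma\ba G)$ are $O(e^{(\delta-d)t})$ by \cite[Lemma 5.1]{EO}. If $\Gamma$ is Zariski dense and $j\ge1$, then $s\le\delta-\kappa_\Gamma$ with $\kappa_\Gamma>0$ \cite[Theorem 1.1]{KKS}.
\item[(C)] (\cite[Theorem B]{BP}.) On a tensor bundle over $\M$, the essential spectrum of $\nabla^*\nabla$ is bounded below by the bottom of the spectrum of the same operator on $\bH^{d+1}$.
\item[(D)] (Roblin \cite[Theorem 3.4]{Ro}.) For $\psi_1,\psi_2\in C_c(\T^1(\M))$, the left side in Theorem \ref{main} converges to the main term as $t\to\infty$.
\end{itemize}
We also use that $\spec\Delta\supset[d^2/4,\infty)$ when $\M$ is noncompact \cite{LP}.

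\section{Jacobi matrices and the operators $\Delta_\ell$}\label{s3}
Let $D\ge2$ be an integer and let $S=D/2+\nu$ with $\nu\in i\RR\cup[0,D/2)$. For $k\ge0$ define $a_k,b_k>0$ by
\begin{equation}\label{ab}
a_k^2=\frac{(k+1)(k+D-1)}{(2k+D-1)(2k+D+1)},\qquad b_k^2=a_k^2\,(k+S)(k+D-S),
\end{equation}
and put $a_{-1}=b_{-1}=0$. Let $J=J_{D,S}$ act on $\ell^2(\ZZ_{\ge0})$ by
\[
Je_k=b_ke_{k+1}-b_{k-1}e_{k-1}.
\]
Since $b_k=O(k+1)$, finite sequences are analytic vectors for $J$. So $J$ generates a unitary group.

If $\M$ has finite volume, the constants split off from $\cH$ and the flow fixes them. In this section we remove them from $\cH$ and from $\cT_0$. By the spectral theorem we may write $\cT_\ell=L^2(Z_\ell,\mu_\ell)$, with $\Delta_\ell$ acting as multiplication by $s(\zeta)(d-s(\zeta))$, where $s(\zeta)\in(d/2+i\RR)\cup(d/2,\infty)$.

\begin{prop}\label{decomp}
There is a unitary isomorphism
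\[
\cH\cong\bigoplus_{\ell\ge0}\int_{Z_\ell}^\oplus\ell^2(\ZZ_{\ge0})\,d\mu_\ell(\zeta)
\]
under which $e^{tX}$ acts on the fibre at $\zeta\in Z_\ell$ as $e^{tJ_{D,S}}$, with
\[
D=d+2\ell,\qquad S=s(\zeta)+\ell .
\]
The $k$-th coordinates of the $\ell$-th summand lie in $\Omega_{\ell+k}$, and the $0$-th coordinates form $\cT_\ell$.
\end{prop}

\begin{proof}
It suffices to work in the spectral subspace $\cH_R$ where $|\cL|\le R$. On $\cH_R\cap\Omega_p$ we have $\|X\psi\|^2\le\langle\Delta_H\psi,\psi\rangle\le(R+\kappa_p)\|\psi\|^2$. Thus $X_\pm$ are bounded there, and finite sums of such vectors are analytic for $X$.

The commutation relations give $[X,[X,K_j^2]]=2K_j^2+2P_j^2$, so
\[
X^2\Delta_V-2X\Delta_VX+\Delta_VX^2=2(\Delta_V+\Delta_H+X^2).
\]
Take the component from $\Omega_p$ to $\Omega_p$, using $\kappa_{p+1}-\kappa_p=2p+d$. This gives
\begin{equation}\label{pestov}
-(2p+d+1)X_-X_++(2p+d-3)X_+X_-=\cL+2\kappa_p\quad\text{on }\Omega_p .
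\end{equation}
Put $\lambda=s(d-s)$ and $p=\ell+k$. With $D=d+2\ell$ and $S=s+\ell$, formula \eqref{ab} reads
\[
b_k(\lambda)^2=\frac{\big((p+1)(p+d-1)-\ell(\ell+d-2)\big)\big(p(p+d)+\lambda\big)}{(2p+d-1)(2p+d+1)} .
\]
Subtracting the numerators for $p$ and $p-1$ shows that
\[
(2p+d+1)b_k^2-(2p+d-3)b_{k-1}^2=\lambda-\ell(\ell+d-2)+2\kappa_p .
\]
Together with \eqref{Dl} and \eqref{pestov}, this gives by induction on $k$
\begin{equation}\label{ladder}
-X_-X_+^{k+1}h=X_+^k\,b_k(\Delta_\ell)^2h\qquad(h\in\cT_\ell\cap\cH_R).
\end{equation}
The operators $b_k(\Delta_\ell)^2$ are bounded below by positive constants. Indeed $\Delta_\ell\ge-\ell$ for $\ell\ge1$, and $\inf\spec\Delta_0>0$ once the constants are removed. By \eqref{ladder}, the maps
\[
I_{\ell,k}=X_+^k\prod_{i<k}b_i(\Delta_\ell)^{-1}:\ \cT_\ell\cap\cH_R\to\Omega_{\ell+k}
\]
are isometries, and $XI_{\ell,k}=I_{\ell,k+1}b_k(\Delta_\ell)-I_{\ell,k-1}b_{k-1}(\Delta_\ell)$.

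The images are mutually orthogonal, since $X_-^{k+1}I_{\ell,k}=0$. They span $\cH_R$ by induction on $p$, because $\cT_p\cap\cH_R$ is the orthogonal complement of $X_+(\Omega_{p-1}\cap\cH_R)$ in $\Omega_p\cap\cH_R$. Finally, the two unitary groups agree because their generators agree on a dense invariant space of analytic vectors.
\end{proof}

\begin{prop}\label{spec}
Let $\ell\ge1$. Then $\sigma_\ell\le\min\{\delta,d-1\}$, and $\sigma_\ell<\delta$ if $\Gamma$ is Zariski dense. The spectrum of $\Delta_\ell$ below $d^2/4$ consists of isolated eigenvalues of finite multiplicity.
\end{prop}

\begin{proof}
The preceding proof applies to any nontrivial irreducible representation listed in (A). Its spaces $\Omega_p$ have dimension at most one, so its space $\cT_\ell$ is nonzero only for $\ell=j$. There $\Delta_\ell=s(d-s)$. The bounds on $\sigma_\ell$ now follow from (A), (B) and the direct integral decomposition of $L^2(\Gamma\ba G)$.

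In the tempered representation $L^2(G)$ only case (a) occurs. So on trace-free symmetric $\ell$-tensors over $\bH^{d+1}$,
\[
\nabla^*\nabla=\cL+\kappa_\ell\ge\min_{j\le\ell}\big(d^2/4-j(j+d-2)\big)+\kappa_\ell=d^2/4+\ell .
\]
Since $\cT_\ell$ reduces $\nabla^*\nabla$, the last assertion follows from (C).
\end{proof}

In particular $0\le\Re\nu<d/2$ for $\nu=S-D/2=s(\zeta)-d/2$ in almost every fibre.

\section{Asymptotic expansions of matrix coefficients}\label{s4}
In this section $D\ge d$ and $\Re\nu\le d/2$. For sequences we use the norms
\[
\|u\|_\alpha^2=\sum_k(1+k/D)^{2\alpha}|u_k|^2 .
\]
All computations are made with finite sequences and extended by continuity.

\subsection{An integral formula}
Let $q_k$ be the orthonormal Gegenbauer polynomials for the weight $(1-x^2)^{D/2-1}$ on $[-1,1]$. They are the zonal harmonics of the sphere $\mathbb S^D$, and they satisfy the classical relations
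\[
xq_k=a_kq_{k+1}+a_{k-1}q_{k-1},\qquad(1-x^2)q_k'=-ka_kq_{k+1}+(k+D-1)a_{k-1}q_{k-1}.
\]
For $y\in\RR$ put $F_k^S(y)=(\sech y)^Sq_k(\tanh y)$. Then
\begin{equation}\label{biorth}
\int_\RR F_j^SF_k^{D-S}\,dy=\begin{cases}1&j=k,\\0&j\ne k,\end{cases}
\end{equation}
and $-\partial_yF_k^S=(k+S)a_kF^S_{k+1}-(k-1+D-S)a_{k-1}F^S_{k-1}$.

Define $c_0=1$ and $c_{k+1}=c_k(k+S)a_k/b_k$. The last identity becomes
\begin{equation}\label{inter}
-\partial_y(c_kF_k^S)=b_k\,c_{k+1}F_{k+1}^S-b_{k-1}\,c_{k-1}F_{k-1}^S .
\end{equation}
It also holds with $(c_k,S)$ replaced by $(c_k^{-1},D-S)$.

We have $c_k^2=\prod_{j<k}(j+S)/(j+D-S)$. Thus $|c_k|=1$ for imaginary $\nu$. For real $\nu$, taking logarithms gives
\begin{equation}\label{ck}
c_k\asymp(1+k/D)^{\nu},
\end{equation}
uniformly in $D$ as long as $\nu$ is bounded and $D-S$ is bounded away from $0$. Set
\[
F_u=\sum_ku_kc_kF_k^S,\qquad F_v^\vee=\sum_k\overline{v_k}\,c_k^{-1}F_k^{D-S}.
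\]

\begin{lem}\label{formula}
For all $t\in\RR$, $\ \langle e^{tJ}u,v\rangle=\int_\RR F_u(y-t)F_v^\vee(y)\,dy$.
\end{lem}

\begin{proof}
Both sides are real analytic in $t$. For the right side, this is because $F_u$ extends to a bounded holomorphic function on a strip and $F_v^\vee$ is integrable. By \eqref{inter} and \eqref{biorth}, both have $n$-th derivative $\langle J^nu,v\rangle$ at $t=0$.
\end{proof}

\subsection{Uniform bounds}
The next lemma is a zonal form of the fractional Hardy inequality (cf.\ \cite{He}). We need its uniformity in $D$.

\begin{lem}\label{hardy}
If $0\le\alpha\le d$ and $D/2-\alpha\ge\eps>0$, then
\[
\Big\|\sum_kf_kF_k^{D/2-\alpha}\Big\|_{L^2(\RR)}\ll_{d,\eps}\|f\|_\alpha .
\]
\end{lem}

\begin{proof}
Use the notation above with $S=D/2+\alpha$, and put $S'=D-S$. The Fourier transform of $(\sech y)^S$ is $2^{S-1}|\Gamma(\frac{S+i\xi}2)|^2/\Gamma(S)$. Hence
\[
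\widehat{F_0^S}(\xi)=\widehat{F_0^S}(0)\prod_{n\ge0}\Big(1+\frac{\xi^2}{(S+2n)^2}\Big)^{-1}.
\]
As $S\ge S'$, the ratio $\omega=\widehat{F_0^S}/\widehat{F_0^{S'}}$ is smallest at $\xi=0$. Also $\omega(0)\gg_{d,\eps}1$, because $\int(\sech y)^S\,dy\asymp_\eps S^{-1/2}$ for $S\ge\eps$, and $S\asymp_{d,\eps}S'$.

By \eqref{inter}, the sequences $c_k\widehat{F_k^S}$ and $c_k^{-1}\widehat{F_k^{S'}}$ obey the same recurrence, and a solution of it is determined by its $0$-th term. Therefore $c_k^2\widehat{F_k^S}=\omega\widehat{F_k^{S'}}$. Let $H=\sum f_kF_k^{S'}$. By \eqref{biorth} and Plancherel's theorem,
\[
\sum_kc_k^2|f_k|^2=\int\Big(\sum_kc_k^2f_kF_k^S\Big)\overline H\,dy=\frac1{2\pi}\int\omega|\widehat H|^2\,d\xi\ge\omega(0)\|H\|^2_{L^2}.
\]
Now apply \eqref{ck}.
\end{proof}

\begin{prop}\label{uniform}
Let $t\ge0$ and $m>d/2$.
\begin{enumerate}
\item If $\Re(D-S)\ge d/2+\eps$, then $|\langle e^{tJ}u,v\rangle|\ll_{d,\eps}e^{-dt/2}\|u\|_{d/2}\|v\|_{d/2}$.
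\item If $D=d$ and $\nu\in i\RR$, then $|\langle e^{tJ}u,v\rangle|\ll_{d,m}(1+t)e^{-dt/2}\|u\|_m\|v\|_m$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma \ref{hardy} with $\alpha=d/2-\Re\nu$ and with $\alpha=d/2+\Re\nu$. Using \eqref{ck}, we get
\[
\|(\cosh y)^{d/2}F_u\|_{L^2}\ll\|u\|_{d/2},\qquad\|(\cosh y)^{d/2}F_v^\vee\|_{L^2}\ll\|v\|_{d/2}.
\]
Since $\cosh(y-t)\cosh y\ge e^t/4$, the claim follows from Lemma \ref{formula} and the Cauchy--Schwarz inequality.

(2) Here $|c_k|=1$. The Sobolev embedding on $\mathbb S^d$ gives $|F_u|\ll\|u\|_m(\sech y)^{d/2}$, and likewise for $F_v^\vee$. Finally $\int e^{-d(|y-t|+|y|)/2}\,dy\ll(1+t)e^{-dt/2}$.
\end{proof}

\subsection{The slowly decaying blocks}
\begin{prop}\label{slow}
Fix $D$ and $S$ with $\nu>0$ and $\gamma_0:=D-S\le d/2$, and put $\gamma_j=\gamma_0+2j$. For each $\gamma_j<d/2$ there is a sesquilinear form $\varphi_j$ of rank one, bounded for $\|\cdot\|_m$ whenever $m>\gamma_j$ and with $\varphi_j(e_0,e_0)\ne0$, such that for all $m>d/2$ and $t\ge0$,
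\[
\langle e^{tJ}u,v\rangle=\sum_{\gamma_j<d/2}e^{-\gamma_jt}\varphi_j(u,v)+O\big(e^{-dt/2}\|u\|_m\|v\|_m\big).
\]
\end{prop}

\begin{proof}
Note that $S>d/2$. Choose $d/2<\beta<\beta'<\min\{m,S\}$ such that $\beta-\gamma_0\notin\ZZ$ and no $\gamma_j$ lies in $(d/2,\beta]$. Lemma \ref{hardy} with $\alpha=\beta'-\nu$ gives $\|(\cosh y)^{\beta'}F_u\|_{L^2}\ll\|u\|_m$. Hence
\begin{equation}\label{L1}
\int_\RR|F_u(y)|e^{\beta|y|}\,dy\ll\|u\|_m .
\end{equation}

By \eqref{ck}, the zonal function $g=\sum\overline{v_k}c_k^{-1}q_k$ has norm $O(\|v\|_m)$ in $H^{m+\nu}(\mathbb S^D)$. As $m+\nu-D/2=m-\gamma_0$, the same bound holds in the H\"older space $C^{\beta-\gamma_0}$. In the stereographic coordinate $z\in\RR^D$ with $|z|=e^{-y}$,
\[
F_v^\vee(y)=|z|^{\gamma_0}\cdot\Big(\frac2{1+|z|^2}\Big)^{\gamma_0}g .
\]
The factor multiplying $|z|^{\gamma_0}$ is radial, so its Taylor polynomial at $z=0$ is a polynomial in $|z|^2$. Thus
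\begin{equation}\label{taylor}
F_v^\vee(y)=\sum_{\gamma_j\le d/2}\Lambda_j(v)e^{-\gamma_jy}+O\big(e^{-\beta y}\|v\|_m\big)
\end{equation}
for $y\ge0$, with conjugate-linear functionals $\Lambda_j$. For $y<0$ the same estimate holds because $g$ is bounded. The Sobolev embedding also shows that $\Lambda_j$ is bounded for $\|\cdot\|_{m'}$ whenever $m'>\gamma_j$.

Insert \eqref{taylor} in Lemma \ref{formula} and use \eqref{L1}. This gives the expansion, with
\[
\varphi_j(u,v)=\Lambda_j'(u)\Lambda_j(v),\qquad\Lambda'_j(u)=\int_\RR F_u(y)e^{-\gamma_jy}\,dy .
\]
A term with $\gamma_j=d/2$ is absorbed in the error. Since $\Lambda_j'(e_0)$ is the integral of a positive function and $\Lambda_j(e_0)=q_02^{\gamma_0}\binom{-\gamma_0}j$, we have $\varphi_j(e_0,e_0)\ne0$.

It remains to bound $\Lambda_j'$. Let $\check u_k=(-1)^ku_k$. The map $u\mapsto\check u$ conjugates $J$ to $-J$, so $\langle e^{tJ}u,v\rangle=\overline{\langle e^{tJ}\check v,\check u\rangle}$. Comparing the expansions of both sides at $v=e_0$ gives
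\[
\Lambda_j'(u)\Lambda_j(e_0)=\overline{\Lambda_j'(e_0)\Lambda_j(\check u)} .
\]
So $\Lambda_j'$ is also bounded for $\|\cdot\|_{m'}$ whenever $m'>\gamma_j$.
\end{proof}

\section{An upper bound for the spectral gap}\label{s5}
We prove Theorem \ref{ppw}. If $\delta\le d/2+2$, it follows from $s_1\ge d/2$. So assume that $\delta>d/2+2$ and $s_1\le\delta-2$. Then
\begin{equation}\label{mu}
\lambda_1-\lambda_0\ge\mu:=(\delta-2)(d-\delta+2)-\delta(d-\delta)=4\delta-2d-4>4 .
\end{equation}
We must show that $\lambda_1-\lambda_0=\mu$ and that $\Gamma$ is not Zariski dense.

\subsection{The base eigenfunction}
The positive unit eigenfunction for $\lambda_0$ is $\phi_0=\int e^{-\delta b_\xi}\,d\nu_o(\xi)$. Here $\nu_o$ is a Patterson--Sullivan measure, whose support is the limit set, and $b_\xi$ is the Busemann function. It satisfies $|\dd b_\xi|=1$ and $\nabla^2b_\xi=\mathbf g-\dd b_\xi\otimes\dd b_\xi$, where $\mathbf g$ is the metric. (The derivatives of $\phi_0$ are used in a related way by Carron \cite{Ca}.)

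At each point, let $\mathbb E$ denote the average over $\xi$ for the probability measure $\phi_0^{-1}e^{-\delta b_\xi}d\nu_o$. Let
\[
C=\mathbb E[\dd b\otimes\dd b]-\mathbb E[\dd b]\otimes\mathbb E[\dd b]
\]
be the covariance, so that $0\le C\le\mathbf g$. Put $\rho=\phi_0^{-1/\delta}$ and $W=\rho^2-|\nabla\rho|^2$. Differentiating under the integral gives
\begin{equation}\label{hess}
\dd\rho=\rho\,\mathbb E[\dd b],\qquad\nabla^2\rho=\rho\big(\mathbf g-(\delta+1)C\big),\qquad\tr C=W/\rho^2 .
\end{equation}
In particular $|\nabla\rho|\le\rho$, $\ 0\le W\le\rho^2$, and
\begin{equation}\label{dW}
\dd W=2(\delta+1)\rho\,C(\nabla\rho,\cdot).
\end{equation}

\begin{lem}\label{agmon}
Under \eqref{mu}, $\rho^2\phi_0\in L^2(\M)$.
\end{lem}

\begin{proof}
We use Agmon's method. Let $\chi=\min\{\rho,T\}^2$ and $u_T=\chi\phi_0$. Since $|\nabla\chi|\le2\chi$,
\[
\|\nabla u_T\|^2=\lambda_0\|u_T\|^2+\|\phi_0\nabla\chi\|^2\le(\lambda_0+4)\|u_T\|^2 .
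\]
By \eqref{mu} the left side is at least $(\lambda_0+\mu)\|u_T\|^2-\mu\langle u_T,\phi_0\rangle^2$. Hence $(\mu-4)\|u_T\|^2\le\mu\langle u_T,\phi_0\rangle^2$. The functions $u_T$ are locally bounded, uniformly in $T$. If $\|u_T\|\to\infty$, then $u_T/\|u_T\|\to0$ weakly, which contradicts the last inequality. The lemma follows by monotone convergence.
\end{proof}

\subsection{Proof of Theorem \ref{ppw}}
On $L^2(\M,\phi_0^2\,d\mathrm{vol})$ consider the self-adjoint operator
\[
L=\phi_0^{-1}(\Delta-\lambda_0)\phi_0=\Delta-2\nabla\log\phi_0\cdot\nabla .
\]
Its spectrum lies in $\{0\}\cup[\lambda_1-\lambda_0,\infty)$. For $f=\rho^2$, \eqref{hess} gives
\[
Lf=-2\rho\tr\nabla^2\rho+(4\delta-2)|\nabla\rho|^2=\mu f-(2\delta-4)W .
\]
By Lemma \ref{agmon}, $f$ and $Lf$ are square-integrable, so $f$ is in the domain of $L$. By \eqref{dW} we have $|W|+|\nabla W|\ll f$, so $W$ is in the form domain. The spectral theorem and \eqref{dW} now give
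\begin{align*}
(\lambda_1-\lambda_0-\mu)\langle Lf,f\rangle&\le\langle Lf,(L-\mu)f\rangle=-(2\delta-4)\int\nabla f\cdot\nabla W\,\phi_0^2\\
&=-4(2\delta-4)(\delta+1)\int\rho^2\,C(\nabla\rho,\nabla\rho)\,\phi_0^2\le0 .
\end{align*}
Since the volume is infinite, $\phi_0$ is not constant, and so $\langle Lf,f\rangle>0$. Therefore $\lambda_1-\lambda_0=\mu$ and $C(\nabla\rho,\nabla\rho)=0$ everywhere. At a point where $\nabla\rho\ne0$, the function $\xi\mapsto\dd b_\xi(\nabla\rho)$ is then constant on the limit set. So the limit set lies in a proper round subsphere, and $\Gamma$ is not Zariski dense. \qed

\section{Proof of Theorems \ref{main} and \ref{expansion}}\label{s6}
\subsection{The expansion}
In finite volume the constants contribute exactly one term, with $\gamma=0$. We decompose the rest by Proposition \ref{decomp}. If $\psi$ has components $u_\zeta$, then $1+k/D\le1+k+\ell$ gives
\[
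\sum_\ell\int_{Z_\ell}\|u_\zeta\|_m^2\,d\mu_\ell\le\Sob^m(\psi)^2 .
\]
Call a fibre \emph{slow} if $s>d/2$ and $D-S=d-s+\ell\le d/2$. Slow fibres have $\ell\le d/2$, and $s\ge d/2+1$ if $\ell\ge1$. By the Lax--Phillips theorem and Proposition \ref{spec}, they come from finitely many eigenvalues of finite multiplicity. In particular $\cR$ is finite. For the same reason there is $\eps>0$ such that almost every other fibre satisfies one of the two hypotheses of Proposition \ref{uniform}.

Apply Proposition \ref{slow} to the slow fibres. Apply Proposition \ref{uniform} to the others, and integrate using the Cauchy--Schwarz inequality. This proves Theorem \ref{expansion} for $\beta=d/2$, with $\Phi_\gamma$ the sum of the forms $\varphi_j$ for which $\gamma_j=\gamma$. If $\gamma$ arises from an eigentensor $h\in\cT_\ell$, then $\Phi_\gamma(h,h)=\varphi_j(e_0,e_0)\|h\|^2\ne0$.

Now let $\beta<d/2$ and $m>\beta$, and fix $0<\eps<(m-\beta)/2$. Let $E(t)$ be the error term in Theorem \ref{expansion}. Suppose first that $\psi_i$ is a unit vector involving only degrees $p$ with $N_i\le1+p<2N_i$. Put $N=N_1N_2$ and $x=Ne^{-t}$. Then
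\[
|e^{-\gamma t}\Phi_\gamma(\psi_1,\psi_2)|\ll N^\eps x^\gamma\qquad(\gamma\in\cR).
\]
If $x\ge1$, unitarity gives $|E(t)|\ll1+N^\eps x^\beta\ll N^\eps x^\beta$. If $x\le1$, the case already proved gives
\[
|E(t)|\ll N^\eps\big(x^\beta+(1+t)x^{d/2}\big)\ll N^{2\eps}x^\beta,
\]
because $t=\log N+\log(1/x)$. So $|E(t)|\ll N^{\beta+2\eps}e^{-\beta t}$ in both cases. Summing over dyadic $N_1$ and $N_2$ completes the proof of Theorem \ref{expansion}. \qed

\subsection{The rate}
Since $\sigma_\ell\le\delta$, the least element of $\cR$ is $d-\delta$. The next element of $\cR\cup\{d/2\}$ is the minimum of $d-s_1$, of the numbers $d-\sigma_\ell+\ell$ with $\ell\ge1$, and, in infinite volume, of $d-\delta+2$. By Theorem \ref{ppw} the last number may be omitted, so this element is $d-s_*$. In infinite volume we also have $\sigma_\ell-\ell\le\delta-2\le s_1$ for $\ell\ge2$. This gives the formula for $\eta$ in that case.

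Apply Theorem \ref{expansion} with $\beta=d-s_*$. By (D), $\Phi_{d-\delta}(\psi_1,\overline{\psi_2})$ equals the main term of Theorem \ref{main} for $\psi_i\in C_c^\infty$. Since $C_c^\infty$ is dense in $\Sob^m$, the functionals $\mBR$ and $\mBRs$ extend continuously to $\Sob^m$ for $m>d-\delta$, and the estimate of Theorem \ref{main} follows.

Corollary \ref{cor} follows from Proposition \ref{spec}. For $d\le4$, note that $\sigma_\ell-\ell\le d-2\le d/2\le s_1$.

\subsection{Sharpness}
If $s_*>d/2$, then $d-s_*\in\cR$. Take an eigentensor $h$, orthogonal to $\phi_0$, that gives this exponent with $j=0$. Then $h$ lies in every $\Sob^m$, its main term vanishes, and $\langle e^{tX}h,h\rangle\sim ce^{-(d-s_*)t}$ with $c\ne0$. So $\eta$ cannot be increased.

Next let $\psi\in\Omega_0$ be a unit vector whose spectral measure for $\Delta$ has compact support in $[d^2/4,\infty)$. Then $\Phi_\gamma(\psi,\cdot)=0$ for all $\gamma$. By Lemma \ref{formula}, $\langle e^{tX}\psi,\psi\rangle$ is an average of the spherical functions
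\[
q_0^2\int_\RR(\sech(y-t))^{d/2+\nu}(\sech y)^{d/2-\nu}\,dy,\qquad\nu\in i\RR .
\]
At $\nu=0$ this is at least $q_0^2te^{-dt/2}$. If $\M$ is noncompact, then for each $t$ we may concentrate $\psi$ as close to $d^2/4$ as we like. Thus, for every $m$,
\begin{equation}\label{lower}
\sup_\psi\frac{|\langle e^{tX}\psi,\psi\rangle|}{\Sob^m(\psi)^2}\ge q_0^2\,te^{-dt/2}.
\end{equation}
This bound does not use $\delta>d/2$. If $\M$ is compact, take for $\psi$ an eigenfunction with eigenvalue above $d^2/4$; its spherical function is not $o(e^{-dt/2})$. So $\eta$ is optimal also when $s_*=d/2$.

Finally, fix such a $\psi$ and take $\psi_1=\psi$ and $\psi_2=\overline{e^{tX}\psi}$. The correlation equals $1$ and the main term vanishes. The vector $\psi$ is smooth and $\|\operatorname{Ad}(\exp tX)\|=e^t$, so $\Sob^m(e^{tX}\psi)\ll e^{mt}$ for integers $m\ge0$. By H\"older's inequality the same holds for real $m\ge0$. The estimate of Theorem \ref{main} therefore implies $1\ll(1+t)e^{(m-d+s_*)t}$, which forces $m\ge d-s_*$. This completes the proof of Theorem \ref{main}. \qed

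\section{Proof of Theorem \ref{example}}\label{s7}
We attach small handles to a Fuchsian manifold for which $s_1=\sigma_1-1$. The handles will lower $s_1$, while $\sigma_1$ stays fixed for a topological reason.

\subsection{The starting manifold}
\begin{lem}\label{Y}
For $d\ge5$ there is a closed orientable hyperbolic $d$-manifold $Y$ whose first nonzero Laplace eigenvalue is at least $d-2$.
\end{lem}

\begin{proof}
Bergeron and Clozel \cite{BC} prove this bound for congruence manifolds not of triality type, and in particular for the closed ones defined by quadratic forms.

Here is an argument for $d=5$ that avoids \cite{BC}. Let $\mathcal D$ be a central division algebra of degree $4$ over $\mathbb Q$ such that $\mathcal D\otimes\RR$ is the algebra of $2\times2$ quaternionic matrices. A small congruence subgroup of $\mathcal D^\times$ defines a closed orientable hyperbolic $5$-manifold $Y$. Suppose it has an eigenvalue $\sigma(4-\sigma)$ with $3<\sigma<4$. This gives an automorphic representation of $\mathcal D^\times$ with infinitesimal character $\{\pm\alpha\pm\frac12\}$, where $\alpha=(\sigma-2)/2\in(\frac12,1)$.

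The Jacquet--Langlands correspondence \cite{BR} transfers it to the discrete spectrum of $\GL_4$, preserving the infinitesimal character. The transfer is not one-dimensional, as $\alpha\ne1$. By \cite{MW} it is either cuspidal or the Speh representation of a cuspidal representation of $\GL_2$, whose infinitesimal character must be $\{\pm\alpha\}$.

Archimedean components of cuspidal representations are generic and unitary. So they are induced from twists by $|\det|^e$, $|e|<\frac12$, of unitary characters of $\GL_1$ and unitary discrete series of $\GL_2$ \cite{Vo}. Consequently a real entry $\ge\frac12$ of the infinitesimal character differs by an integer from a second entry, and the two have mean in $(-\frac12,\frac12)$. As $2\alpha\notin\ZZ$, this fails for the entry $\alpha+\frac12$ in the first case and for $\alpha$ in the second.
\end{proof}

Let $Y=\Gamma_0\ba\bH^d$ be as in the lemma. Put $\M_0=\Gamma_0\ba\bH^{d+1}=\RR\times Y$, with metric $dr^2+\cosh^2r\,\mathbf g_Y$. Fix an eigenfunction of $Y$ with eigenvalue $\sigma(d-1-\sigma)$. After conjugation by $(\cosh r)^{d/2}$, the Laplacian acts on its radial multiples as the P\"oschl--Teller operator
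\[
-\partial_r^2+d^2/4-(\sigma-d/2)(\sigma-d/2+1)\sech^2r .
\]
Its spectrum below $d^2/4$ consists of the simple eigenvalues $s(d-s)$ with $s=\sigma-j>d/2$, $j\in\ZZ_{\ge0}$. By Lemma \ref{Y}, every real $\sigma\ne d-1$ that occurs is at most $d-2$. So $\M_0$ has the simple lowest eigenvalue $d-1$, with unit eigenfunction $\phi$ say. The next eigenvalue is $\mu:=2(d-2)<d^2/4$. It is isolated, and its eigenspace is
\[
V=\big\{(\sech r)^{d-2}(f+c'\tanh r):\ \Delta_Yf=(d-2)f,\ c'\in\RR\big\}.
\]
We work with real functions. To $v\in V$ attach its boundary value $v_\infty=f\pm c'$ on $\partial\M_0=Y\times\{\pm\infty\}$. The map $v\mapsto v_\infty$ is injective, and each $v_\infty$ has mean zero.

\begin{lem}\label{points}
There are distinct points $p_1,p_1',\dots,p_n,p_n'\in\partial\M_0$ such that the quadratic form $v\mapsto\sum_iv_\infty(p_i)v_\infty(p_i')$ is negative definite on $V$.
\end{lem}

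\begin{proof}
Let $\Pi(p,p')$ be the kernel of the orthogonal projection of $L^2(\partial\M_0)$ onto $\{v_\infty:v\in V\}$, and let $A>\max\Pi$. Then
\[
\iint(A-\Pi(p,p'))\,v_\infty(p)v_\infty(p')\,dp\,dp'=-\|v_\infty\|^2 .
\]
Approximate the positive measure $(A-\Pi)\,dp\,dp'$ by a multiple of a sum of unit point masses, with all coordinates distinct. Negative definiteness is an open condition.
\end{proof}

\subsection{Attaching handles}
Let $a$ range over these $2n$ points. Near $a$ choose upper half-space coordinates $(x,z)$, $z>0$, with $a=(0,0)$ and with $z^{-1}\sech r\to1$ at $a$. Each $v\in V$ is then $z^{d-2}$ times a function which is smooth up to $z=0$ and equals $v_\infty(a)$ at $a$.

For small $\eps$, remove the half-balls $B_a=\{|(x,z)|<\eps\}$. Glue $\partial B_{p_i}$ to $\partial B_{p_i'}$ by an orthogonal map of the coordinate $x$, chosen so that the result is orientable. By Klein's combination theorem we obtain a convex cocompact manifold $\M_\eps=\Gamma_\eps\ba\bH^{d+1}$ of infinite volume, with $\Gamma_\eps$ the free product of $\Gamma_0$ and $n$ infinite cyclic groups.

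The group $\Gamma_\eps$ is Zariski dense. Otherwise, since $\mathfrak{so}(d,1)$ is maximal in $\mathfrak g$, it would preserve $\bH^d$ and contain $\Gamma_0$ with finite index. Its critical exponent is at least that of $\Gamma_0$, which is $d-1>d/2$.

\begin{lem}\label{form}
$\sigma_1(\M_\eps)=d-1$.
\end{lem}

\begin{proof}
The argument is standard (cf.\ \cite{CP}). Let $\alpha$ be the differential of a function of $r$ that increases from $0$ to $1$ inside the collar $|r|<1$. It is a closed form on $\M_\eps$ with compact support. As $\lambda_0(\M_\eps)>0$, we can solve $\Delta f=\dd^*\alpha$ in $H^1(\M_\eps)$. Then $\omega=\alpha-\dd f$ is closed, coclosed and square-integrable.

If $\omega=0$, then $f$ takes constant values differing by $1$ on the regions $r>1$ and $r<-1$. Both have infinite volume, so this is impossible. Thus $\omega\ne0$ and $\Delta_1\omega=(d-1)\omega$, whence $\sigma_1\ge d-1$. Proposition \ref{spec} gives equality.
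\end{proof}

\begin{prop}\label{push}
For small $\eps$ we have $s_1(\M_\eps)<d-2$. Moreover $\delta(\Gamma_\eps)\to d-1$ as $\eps\to0$.
\end{prop}

\begin{proof}
For a region $U$ write $Q_U(u)=\int_U(|\nabla u|^2-\mu u^2)$. Let $B\subset\bH^{d+1}$ be the unit half-ball and $\Sigma$ its boundary hemisphere. Reflecting evenly in $\Sigma$ and using $\mu<d^2/4$, we see that $Q_B$ is equivalent to the square of the $H^1(B)$-norm. Hence
\[
\cE(h)=\min\{Q_B(u):\ u\in H^1(B),\ u|_\Sigma=h\}
\]
is a positive definite quadratic form on traces. By symmetry,
\begin{equation}\label{two}
Q_{\bH^{d+1}}(u)\ge2\cE(u|_\Sigma)\qquad\text{for all }u\in H^1(\bH^{d+1}).
\end{equation}
Identify each $\partial B_a$ with $\Sigma$ by scaling, compatibly with the gluing. Write $w_a$ for the trace of a function $w$ on $\partial B_a$.

\emph{Step 1. If $w\in H^1(\M_0)$ is orthogonal to $\phi$ and to $V$, then}
\begin{equation}\label{step1}
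Q_{\M_0}(w)\ge A\sum_a\cE(w_a),\qquad A=2-o(1)\ \text{ as }\eps\to0 .
\end{equation}
Let $\vartheta$ equal $\pi/2$ on each $B_a$ and vanish outside the concentric half-balls of radius $\sqrt\eps$. In between let it be affine in $\log|(x,z)|$. Then $|\nabla\vartheta|\ll1/|\log\eps|$, and
\[
Q_{\M_0}(w)=Q_{\M_0}(w\cos\vartheta)+Q_{\M_0}(w\sin\vartheta)-\int|\nabla\vartheta|^2w^2 .
\]
The form $Q_{\M_0}$ is nonnegative on $\phi^\perp$, and $\langle w\cos\vartheta,\phi\rangle=\langle w,(\cos\vartheta-1)\phi\rangle=o(\|w\|)$. So the first term is at least $-o(\|w\|^2)$. The second is at least $2\sum\cE(w_a)$, by \eqref{two} applied in each half-ball of radius $\sqrt\eps$. The third is $o(\|w\|^2)$. Since $\mu$ is isolated, $\|w\|^2\ll Q_{\M_0}(w)$, and \eqref{step1} follows.

\emph{Step 2.} Let $u\in H^1(\M_\eps)$. It has a common trace $h_i$ on $\partial B_{p_i}$ and $\partial B_{p_i'}$. Extend it to $\tilde u\in H^1(\M_0)$ by the minimizers in the definition of $\cE$. The map $u\mapsto\tilde u$ is linear and injective, and
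\begin{equation}\label{step2}
Q_{\M_\eps}(u)=Q_{\M_0}(\tilde u)-2\sum_i\cE(h_i).
\end{equation}
Suppose that $u\ne0$ and $\tilde u\perp\phi$. Write $\tilde u=v+w$ with $v\in V$ and $w\perp V$, so that $Q_{\M_0}(\tilde u)=Q_{\M_0}(w)$. If $v=0$, then \eqref{step1} and \eqref{step2} give $Q_{\M_\eps}(u)\ge(1-1/A)Q_{\M_0}(w)>0$. In general they give
\[
Q_{\M_\eps}(u)\ge\sum_i\big(A\cE(h_i-v_{p_i})+A\cE(h_i-v_{p_i'})-2\cE(h_i)\big).
\]
Minimizing over $h_i$, we see that the $i$-th term is at least
\begin{multline*}
A\cE(v_{p_i})+A\cE(v_{p_i'})-\frac{A^2}{2A-2}\,\cE(v_{p_i}+v_{p_i'})\\
=-4\cE(v_{p_i},v_{p_i'})+o\big(\cE(v_{p_i})+\cE(v_{p_i'})\big).
\end{multline*}
Since $d-2>d/2$, the function $z^{d-2}$ belongs to $H^1(B)$. After scaling, $v|_{B_a}$ equals $\eps^{d-2}(v_\infty(a)z^{d-2}+O(\eps\|v\|))$ in $H^1(B)$. Therefore
\[
Q_{\M_\eps}(u)\ge\eps^{2d-4}\Big(-4\cE(z^{d-2}|_\Sigma)\sum_iv_\infty(p_i)v_\infty(p_i')+o(\|v\|^2)\Big).
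\]
By Lemma \ref{points} this is positive when $v\ne0$ and $\eps$ is small.

So $Q_{\M_\eps}$ is positive definite on a subspace of codimension at most one. Hence $\M_\eps$ has at most one eigenvalue in $[0,\mu]$, which means that $s_1<d-2$.

\emph{Step 3.} Replace $\mu$ by any $\mu'\in(0,d-1)$ in the definitions of $Q$ and $\cE$. Now $Q_{\M_0}$ is coercive, so \eqref{step1} holds for all $w\in H^1(\M_0)$. Then \eqref{step2} gives $Q_{\M_\eps}\ge0$ for small $\eps$. Thus $\liminf\lambda_0(\M_\eps)\ge d-1$. Together with $\delta(\Gamma_\eps)\ge d-1$, this proves the last assertion.
\end{proof}

By Lemma \ref{form} and Proposition \ref{push}, for small $\eps$ we have $\sigma_1-1=d-2>s_1$. So Theorem \ref{main} gives
\[
\eta=\delta-d+2<\delta-s_1 .
\]
Since $\Gamma_\eps$ is Zariski dense, $\delta>\sigma_1=d-1$ by Proposition \ref{spec}, and hence $\eta>1$. Finally $\eta\to1$ as $\eps\to0$. This proves Theorem \ref{example}. \qed

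\end{document}
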